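# A short proof of the Berry–Esseen theorem for real zeros of Gaussian Weyl polynomials, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Lu and Liu proved that the standardized number of real zeros of a Gaussian Weyl polynomial of degree $n$ is within Kolmogorov distance $O(n^{-1/4}\log n)$ of the normal law. For a bulk interval of length $\ell$ they obtained $O(\ell^{-1/2}\log \ell)$. We give one short proof of both results by resampling blocks of coefficients. The proof also removes the logarithms, and the resulting rates are optimal.

## 1. Introduction

Let $\xi_0,\xi_1,\dots$ be independent standard Gaussian variables, and put
$$P_n(z)=\sum_{k=0}^{n}\frac{\xi_k}{\sqrt{k!}}\,z^k,\qquad P_\infty(z)=\sum_{k=0}^{\infty}\frac{\xi_k}{\sqrt{k!}}\,z^k .$$
The series is almost surely entire. Let $N_f(I)$ be the number of zeros of $f$ in $I\subseteq\mathbb R$, counted with multiplicity, and write $N_n=N_{P_n}$ and $N_\infty=N_{P_\infty}$. For a random variable $F$ with finite positive variance, put
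$$d(F)=\sup_{t\in\mathbb R}\left|\,\mathbb P\left(\frac{F-\mathbb EF}{\sqrt{\operatorname{Var}F}}\le t\right)-\Phi(t)\right|,$$
where $\Phi$ is the standard normal distribution function. The letters $c,C$ denote positive absolute constants that may change from line to line.

### Previous results

The process $e^{-x^2/2}P_\infty(x)$ has covariance $e^{-(x-y)^2/2}$, so the law of $N_\infty(I)$ depends only on the length of the interval $I$. Do and Vu [5, Theorem 6] proved that
$$\frac{\operatorname{Var}N_\infty(I)}{|I|}\longrightarrow V_\infty\in(0,\infty)\qquad\text{as }|I|\to\infty. \tag{1}$$
They also proved the central limit theorem for $N_n(\mathbb R)$. Aguirre and Nguyen [1] extended that theorem to symmetric subgaussian coefficients, without a rate.

To my knowledge, the best previous rates, and the only previous proof of them, are due to Wang, Lu and Liu [12, Theorems 1.1 and 1.2]. Fix a sufficiently large $B$ and a sequence $r_n\to\infty$, and let $I_n=[-\sqrt n+B\sqrt{\log n},\ \sqrt n-B\sqrt{\log n}]$. They proved that, as $n\to\infty$, uniformly over compact intervals $I\subseteq I_n$ of length $\ell\ge r_n$,
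$$d(N_n(I))\le C\,\frac{\log\ell}{\sqrt\ell},\qquad \frac{\operatorname{Var}N_n(I)}{\ell}\to V_\infty .$$
They also proved $d(N_n(\mathbb R))\le Cn^{-1/4}\log n$, and conjectured that the bound for intervals can be improved to order $\ell^{-1/2}$.

### The result

For an interval $I\subseteq\mathbb R$, possibly unbounded, put $\ell=|I\cap[-\sqrt n,\sqrt n]|$. Call the pair $(n,I)$ *admissible* if $I\subseteq[-\sqrt n,\sqrt n]$ or $\ell\ge(\log n)^4$.

**Theorem 1.** *As $\ell\to\infty$, we have $\operatorname{Var}N_n(I)/\ell\to V_\infty$ uniformly over admissible pairs. Moreover, there are absolute constants $c,C,\ell_0>0$ such that every admissible pair with $\ell\ge\ell_0$ satisfies*
$$\frac{c}{\sqrt\ell}\le d(N_n(I))\le\frac{C}{\sqrt\ell}.$$
*In particular, $c\,n^{-1/4}\le d(N_n(\mathbb R))\le C\,n^{-1/4}$ for all large $n$.*

Taking $I\subseteq I_n$ gives Theorem 1.1 of [12], and taking $I=\mathbb R$ gives Theorem 1.2. The sharp rate and the larger range of intervals are new. The main point, however, is the simpler proof.

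### Comparison of the proofs

The proof in [12] passes from $P_n$ to $P_\infty$, represents the normalized series as a moving average of white noise, and truncates the kernel. It matches zeros by $C^1$ estimates, transversality and a homotopy. It then applies the Gass–Stecconi moment theorem and the Chen–Shao theorem for $m$-dependent sums. The full line requires two more couplings and separate arguments to add back the edge and exterior zeros.

None of these steps is needed here. We apply Stein's method once, to $N_n(I)$ itself, using three facts:

1. A sum satisfies a Berry–Esseen bound if resampling the $j$-th independent input changes the $i$-th summand by an amount exponentially small in $|i-j|$ (Section 2).
2. A small change in a Gaussian analytic function rarely changes its real zero count. This needs only one-point second moments and no derivative estimates (Section 3).
3. The coefficient $\xi_k$ matters only near $|x|=\sqrt k$, and only the top coefficients matter beyond $\sqrt n$ (Section 4).

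The only result about random zeros that we import is (1), which defines $V_\infty$ and is also imported in [12]. The other tools are textbook facts: Jensen's formula, the Efron–Stein inequality, and the basic properties of Stein's equation.

### Credit

The first step of Proposition 2 combines the resampling identity of Chatterjee [3] with the monotonicity argument of Shao and Zhang [10]. Kolmogorov bounds of this type appear in [8, 11]. We prove the version we need in full.

Localization of Weyl coefficients, with $x$ and $-x$ grouped together, is used in [1]. Counting sign changes and controlling the error by Jensen's formula follows Erdős–Offord [6] and Ibragimov–Maslova [7]; see also [9]. The reversed polynomial on geometrically shrinking intervals is also used in [12].

## 2. Normal approximation by resampling

Let $X=(X_0,\dots,X_p)$ consist of independent random vectors, and let $X'$ be an independent copy of $X$. For a function $Y$ of $X$, let $Y^j$ be its value when $X_j$ is replaced by $X_j'$. We write $\|\cdot\|_q$ for $L^q$ norms of random variables and $|\cdot|_q$ for the corresponding norms of sequences.

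**Proposition 2.** *Let $w:\mathbb Z\to[0,1]$ be even and summable. Let $F=\sum_iY_i$ be a finite sum, indexed by integers, of functions $Y_i\in L^4$ of $X$. Suppose that $\operatorname{Var}F>0$ and that, for some numbers $a_i\ge0$,*
$$\|Y_i-Y_i^j\|_4\le a_i\,w_{i-j}^2\qquad\text{for all }i,j.$$
*Then*
$$d(F)\le \frac{8\,|w|_1^3}{\operatorname{Var}F}\Big(\sum_ia_i^4\Big)^{1/2}.$$

**Proof.** By shifting and scaling, assume $\mathbb EF=0$ and $\operatorname{Var}F=1$. Put $F_j=F(X_0',\dots,X_{j-1}',X_j,\dots,X_p)$ for $0\le j\le p+1$, and
$$D_j=F-F^j,\qquad \tilde D_j=F_j-F_{j+1},\qquad T=\frac12\sum_{j=0}^pD_j\tilde D_j,\qquad U=\frac12\sum_{j=0}^pD_j|\tilde D_j| .$$

*Step 1: Stein's method.* Swapping $X_j$ and $X_j'$ preserves the joint law, exchanges $F$ and $F^j$, and changes the signs of $D_j$ and $\tilde D_j$. In particular $\mathbb EU=0$. Also $\sum_j\tilde D_j=F-F(X')$, where $F(X')$ is centered and independent of $F$. So for Lipschitz $\varphi$,
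$$\mathbb E[F\varphi(F)]=\sum_j\mathbb E[\tilde D_j\varphi(F)]=\frac12\sum_j\mathbb E\big[\tilde D_j(\varphi(F)-\varphi(F^j))\big]. \tag{2}$$
Taking $\varphi(u)=u$ gives $\mathbb ET=1$.

Now fix $t$, and let $\varphi$ be the bounded solution of Stein's equation
$$\varphi'(u)=u\varphi(u)+\mathbf 1_{\{u\le t\}}-\Phi(t),$$
with $\varphi'(t)$ defined by this formula. By [4, Lemma 2.3], $|\varphi'|\le1$, and $u\varphi(u)$ is increasing with absolute value at most $1$. Hence $h(u)=u\varphi(u)+\mathbf 1_{\{u>t\}}$ is increasing, $|h|\le2$, and $|\varphi'(s)-\varphi'(u)|\le|h(s)-h(u)|$. Integrating over $s$ between $v$ and $u$ gives
$$|\varphi(u)-\varphi(v)-(u-v)\varphi'(u)|\le(u-v)(h(u)-h(v)).$$
Use this in (2) with $u=F$ and $v=F^j$, and then use the swap again:
$$\big|\mathbb E[F\varphi(F)]-\mathbb E[T\varphi'(F)]\big|\le\frac12\sum_j\mathbb E\big[|\tilde D_j|D_j(h(F)-h(F^j))\big]=2\,\mathbb E[Uh(F)].$$
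Since $\mathbb P(F\le t)-\Phi(t)=\mathbb E[\varphi'(F)-F\varphi(F)]$, we obtain
$$d(F)\le\mathbb E|1-T|+4\,\mathbb E|U|\le\sqrt{\operatorname{Var}T}+4\sqrt{\operatorname{Var}U}. \tag{3}$$

*Step 2: the two variances.* Let $\nabla_kW$ be the change in a function $W$ of $(X,X')$ when the pair $(X_k,X_k')$ is replaced by a fresh independent copy. The Efron–Stein inequality [2, Theorem 3.1] states that $\operatorname{Var}W\le\frac12\sum_k\|\nabla_kW\|_2^2$.

Both $D_j$ and $\tilde D_j$ have the form $\sum_i\delta_i$ with $\delta_i=Y_i(Z)-Y_i(Z')$. Here $Z$ and $Z'$ each select one member of every pair, and their selections differ only at the $j$-th pair. Thus $\|\delta_i\|_4\le a_iw_{i-j}^2$, which gives $\|\nabla_k\delta_i\|_4\le2a_iw_{i-j}^2$. Applying $\nabla_k$ to $Y_i(Z)$ and $Y_i(Z')$ separately gives $\|\nabla_k\delta_i\|_4\le2a_iw_{i-k}^2$.

Take the geometric mean of the last two bounds, and sum over $i$. Extending $a$ by zero to $\mathbb Z$ and using $w^2\le w$, we get
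$$\|D_j\|_4,\ \|\tilde D_j\|_4\le(w*a)_j,\qquad \|\nabla_kD_j\|_4,\ \|\nabla_k\tilde D_j\|_4\le2\sum_ia_iw_{i-j}w_{i-k}.$$
The same bounds hold for $|\tilde D_j|$. Changing one factor at a time and using Hölder's inequality, we find for $W\in\{T,U\}$ that
$$\|\nabla_kW\|_2\le2\sum_{i,j}w_{k-i}\,a_i\,w_{i-j}\,(w*a)_j\le2\big(w*(a\cdot(w*w*a))\big)_k ,$$
where the dot is the pointwise product. By Young's and Hölder's inequalities,
$$|w*(a\cdot(w*w*a))|_2\le|w|_1\,|a|_4\,|w*w*a|_4\le|w|_1^3\,|a|_4^2 .$$
So $\sqrt{\operatorname{Var}W}\le\sqrt2\,|w|_1^3|a|_4^2$. Insert this in (3) and note that $5\sqrt2<8$. ∎

## 3. Stability of zero counts

Let $f$ be a random entire function such that $f(x)$ is a centered real Gaussian variable for every real $x$. Call $f$ *$A$-regular* on a compact interval $J$ of positive length if
$$\mathbb Ef(x)^2>0\quad\text{and}\quad\mathbb E|f(z)|^2\le A\,\mathbb Ef(x)^2\qquad\text{for all }x\in J,\ z\in\mathbb C\text{ with }|z-x|\le|J| .$$
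This property passes to subintervals.

**Lemma 3.** *If $f$ is $A$-regular on $J$, then $\|N_f(J)\|_8\le C_A$. If $g$ is also $A$-regular on $J$, and $\varepsilon>0$ satisfies $\mathbb E(f(x)-g(x))^2\le\varepsilon\,\mathbb Ef(x)^2$ for all $x\in J$, then*
$$\|N_f(J)-N_g(J)\|_4\le C_A\,\varepsilon^{1/96}.$$
*Here $C_A$ depends only on $A$.*

**Proof.** For a nondegenerate centered Gaussian variable $G$ and any random variable $Y$, not necessarily independent of $G$,
$$\mathbb P(|G|\le|Y|)\le2\left(\mathbb EY^2/\mathbb EG^2\right)^{1/3}. \tag{4}$$
To see this, scale so that $\mathbb EG^2=1$. The left side is at most $\mathbb P(|G|\le s)+\mathbb P(|Y|>s)\le s+\mathbb EY^2/s^2$ for every $s>0$. Let $s\downarrow(\mathbb EY^2)^{1/3}$.

Divide $J$ into $L$ equal closed subintervals. Let $J'$ be one of them and $x$ its midpoint. Let $M$ be the root mean square of $|f|$ on the circle $|z-x|=|J|$, so that $\mathbb EM^2\le A\,\mathbb Ef(x)^2$. By concavity, the mean of $\log|f|$ on this circle is at most $\log M$.

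Every point of $J'$ is within $|J|/(2L)$ of $x$. So if $f$ has at least $k$ zeros in $J'$, Jensen's formula gives $|f(x)|\le(2L)^{-k}M$. By (4),
$$\mathbb P(N_f(J')\ge k)\le2A^{1/3}(2L)^{-2k/3}. \tag{5}$$
With $L=1$ this is an exponential tail bound, which proves the first assertion.

For the second assertion we may therefore assume $\varepsilon\le1$. Suppose that

- $|f|>|f-g|$ at all $L+1$ division points, and
- each of $f$ and $g$ has at most one zero, counted with multiplicity, in each subinterval.

By the first condition, $f$ and $g$ have the same nonzero sign at every division point. So their zero counts in each subinterval have the same parity. By the second condition, these counts are equal. Hence (4), and (5) with $k=2$, give
$$\mathbb P(N_f(J)\ne N_g(J))\le2(L+1)\varepsilon^{1/3}+C_A\,L\cdot L^{-4/3}.$$
For $L=\lceil\varepsilon^{-1/4}\rceil$ this is at most $C_A\varepsilon^{1/12}$. By Hölder's inequality,
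$$\|N_f(J)-N_g(J)\|_4\le\|N_f(J)-N_g(J)\|_8\;\mathbb P(N_f(J)\ne N_g(J))^{1/8}\le C_A\,\varepsilon^{1/96}.\qquad∎$$

## 4. Local estimates for the Weyl polynomial

Fix $n\ge2$, and put
$$R=\sqrt n+1,\qquad \rho(x)=\min(|x|,R).$$
Group the coefficients into the independent blocks
$$X_j=\big(\xi_k:\ 0\le k\le n,\ \lfloor\sqrt k\rfloor=j\big),\qquad 0\le j\le\lfloor\sqrt n\rfloor .$$
As in Section 2, a superscript $j$ means that $X_j$ has been resampled. A fixed point is almost surely not a zero, so endpoints of intervals will not matter.

### The effect of one block

Let $K_r$ be a Poisson variable with mean $r^2$. The coefficient $\xi_k$ contributes $\mathbb P(K_{|x|}=k)$ to the variance of $e^{-x^2/2}P_\infty(x)$. We need two standard estimates:
$$\mathbb P(K_r\le n)\ge c\qquad(0\le r\le R), \tag{6}$$
$$\mathbb P\big(|\sqrt{K_r}-r|\ge t\big)\le3e^{-t}\qquad(r\ge0,\ t\in\mathbb R). \tag{7}$$

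The left side of (6) is at least $\mathbb P(K_R\le n)$. This is positive for every $n$ and tends to $\Phi(-2)$ by the central limit theorem.

For (7), let $r,s>0$. Since $y\le e^{y-1}$,
$$\mathbb E\big[(s/r)^{2(K_r-s^2)}\big]=e^{s^2-r^2}(r/s)^{2s^2}\le e^{-(s-r)^2}.$$
By Markov's inequality, $e^{-(s-r)^2}$ bounds $\mathbb P(K_r\ge s^2)$ when $s\ge r$, and bounds $\mathbb P(K_r\le s^2)$ when $s\le r$. These tail bounds are immediate if $r=0$ or $s=0$. So for $t\ge0$ the left side of (7) is at most $2e^{-t^2}\le3e^{-t}$. For $t<0$ there is nothing to prove.

We claim that, for every real $x$ and every block $j$,
$$\mathbb E\big(P_n(x)-P_n^j(x)\big)^2\le Ce^{-|\rho(x)-j|}\;\mathbb EP_n(x)^2 . \tag{8}$$
With $r=|x|$, the ratio of the two expectations equals $2\,\mathbb P\big(\lfloor\sqrt{K_r}\rfloor=j\mid K_r\le n\big)$. If $r\le R$, the claim follows from (6), and (7) with $t=|r-j|-1$.

If $r>R$, bound the ratio by $2\,\mathbb P\big(\sqrt{K_r}<j+1\mid K_r\le n\big)$. This is nonincreasing in $r$, because for each $0\le m\le n$ the odds
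$$\frac{\mathbb P(m<K_r\le n)}{\mathbb P(K_r\le m)}=\frac{\sum_{m<k\le n}r^{2(k-m)}/k!}{\sum_{k\le m}r^{2(k-m)}/k!}$$
are nondecreasing in $r$. So we may replace $r$ by $R$ and apply (6), and (7) with $t=R-j-1$. This proves (8).

### Inner cells

Cut $[-R,R]$ at the integers, and call the resulting intervals *inner cells*. For $m\in\{n,\infty\}$, put $f_m(z)=e^{-z^2/2}P_m(z)$. Then
$$\mathbb E|f_m(z)|^2\le e^{|z|^2-\operatorname{Re}(z^2)}=e^{2(\operatorname{Im}z)^2},$$
while $\mathbb Ef_m(x)^2\ge c$ on $[-R,R]$ by (6). Hence $f_n$ and $f_\infty$ are $C$-regular on every inner cell.

### Outer cells

The substitution $u=\sqrt n/x$ maps $\{|x|\ge R\}$ onto $\{0<|u|\le1-1/R\}$. It maps the zeros of $P_n$ there, with multiplicity, to the zeros of the polynomial
$$H(u)=u^nP_n(\sqrt n/u).$$
Cut $[-1+1/R,\,1-1/R]$ at the points $\pm(1-(2/3)^m)$, $m\ge0$. This gives at most $C\log n$ intervals. Call their preimages in the $x$ variable *outer cells*.

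We check that $H$ is $2$-regular on each such $u$-interval $J$. We have $\mathbb E|H(z)|^2=v(|z|)$, where
$$v(r)=\sum_{k=0}^n\beta_kr^{2k},\qquad\beta_k=\frac{n^{n-k}}{(n-k)!}.$$
The sequence $\beta_k$ is nonincreasing. So, with $\beta_{n+1}=0$, the function
$$(1-r^2)\,v(r)=\beta_0-\sum_{k=1}^{n+1}(\beta_{k-1}-\beta_k)r^{2k}$$
is nonincreasing in $r\ge0$.

By construction, $|J|\le(1-|u|)/2$ for every $u\in J$. So if $|z-u|\le|J|$, then $|z|\le s:=(1+|u|)/2$, and
$$v(|z|)\le v(s)\le\frac{1-u^2}{1-s^2}\,v(|u|)\le2\,v(|u|).$$

### Zero counts in a cell

The integer $\lfloor\rho(x)\rfloor$ is constant on the interior of each cell. Call it the *index* of the cell. At most two inner cells share an index, and every outer cell has index $\lfloor R\rfloor$.

**Lemma 4.** *Let $J$ be a subinterval of a cell of index $i$. Then, for every block $j$,*
$$\|N_n(J)\|_4\le C,\qquad\|N_n(J)-N_n(J)^j\|_4\le Ce^{-|i-j|/96}. \tag{9}$$
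*If the cell is inner, then also*
$$\|N_n(J)-N_\infty(J)\|_4\le Ce^{-(R-i)/96}. \tag{10}$$

**Proof.** On $J$ we have $|\rho(x)-i|\le1$. For (9), apply Lemma 3 to $(f_n,f_n^j)$ if the cell is inner, and to $(H,H^j)$ in the variable $u$ if it is outer. Resampling preserves the law, and hence regularity. Inequality (8) is unaffected by multiplying both functions by a deterministic factor, and for $H$ it extends to $u=0$ by continuity. So we may take $\varepsilon=Ce^{-|i-j|}$.

For (10), apply Lemma 3 to $(f_\infty,f_n)$. For $x\in J$ we have $\mathbb Ef_\infty(x)^2=1$, and (7) with $t=\sqrt n-|x|$ gives
$$\mathbb E(f_\infty(x)-f_n(x))^2=\mathbb P(K_{|x|}>n)\le Ce^{-(R-i)}.\qquad∎$$

## 5. Proof of Theorem 1

Let $(n,I)$ be admissible with $\ell\ge3$; this forces $n\ge2$. Cut $I$ into *pieces* by intersecting it with the cells, ignoring empty sets and single points.

The inner pieces make up the interval $I'=I\cap[-R,R]$, and $\ell\le|I'|\le\ell+2$. So there are at most $\ell+4$ of them. By admissibility, there are at most $C\ell^{1/4}$ outer pieces: either there are none, or $\log n\le\ell^{1/4}$.

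**Variance.** Use (10) on the inner pieces and the first bound of (9) on the outer pieces:
$$\|N_n(I)-N_\infty(I')\|_2\le C\sum_{0\le i\le R}e^{-(R-i)/96}+C\ell^{1/4}\le C\ell^{1/4}.$$
Hence the standard deviations of $N_n(I)$ and $N_\infty(I')$ differ by at most $C\ell^{1/4}$. By (1),
$$\sigma^2:=\operatorname{Var}N_n(I)=(V_\infty+o(1))\,\ell\qquad(\ell\to\infty),$$
uniformly over admissible pairs. Choose $\ell_0\ge3$ so that $V_\infty\ell/2\le\sigma^2\le2V_\infty\ell$ whenever $\ell\ge\ell_0$, and assume from now on that $\ell\ge\ell_0$.

**Upper bound.** Let $\nu_i$ be the number of pieces of index $i$, and let $Y_i$ be the number of zeros of $P_n$ in those pieces. Then $N_n(I)=\sum_iY_i$ almost surely. By (9), Proposition 2 applies with
$$a_i=C\nu_i,\qquad w_i=e^{-|i|/192}.$$
At most $\ell+5$ of the $\nu_i$ are nonzero. All are at most $2$, except that $\nu_{\lfloor R\rfloor}\le2+C\ell^{1/4}$. Thus $\sum_i\nu_i^4\le C\ell$, and
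$$d(N_n(I))\le\frac{C\sqrt\ell}{\sigma^2}\le\frac{C}{\sqrt\ell}.$$

**Lower bound.** This is the usual lattice argument. By Chebyshev's inequality, $N_n(I)$ lies within $2\sigma$ of its mean with probability at least $3/4$. That range contains at most $4\sigma+1$ integers, so the distribution function of $N_n(I)$ has a jump of size at least $3/(16\sigma+4)$. Since $\Phi$ is continuous, $d(N_n(I))$ is at least half of this jump. Therefore $d(N_n(I))\ge c/\sqrt\ell$.

Finally, for $I=\mathbb R$ we have $\ell=2\sqrt n$, so $(n,\mathbb R)$ is admissible for all large $n$. This gives the last assertion of the theorem. ∎
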